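# Exact inference and sharp localization thresholds for networks with a measured, possibly noisy, vertex coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papamichalis and Ruane gave asymptotic simultaneous inference for the Haar coefficients of a sparse logistic graphon, and found the detection boundary up to constants. They assume an exact regular design and at most one nonzero coefficient. We give simultaneous intervals that are valid in finite samples, for every design and any number of nonzero coefficients. The intervals have efficient length once each cell has logarithmically many expected edges, and this order is necessary. We then find the exact constant in the detection and localization boundary, allowing adversarial rank errors of any fixed fraction $t<1/2$ of the feature width. For $1/2\le t<1$, exact localization remains possible, but the boundary depends on the fourth power of the amplitude instead of its square.

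## 1. Introduction

Vertices $1,\dots,n$ have positions $U_i\in[0,1]$. Edges are independent, with
$$P(A_{ij}=1)=\sigma(f(U_i,U_j)),$$
where $\sigma$ is the logistic function and $f$ is symmetric. We write $\rho$ for the order of the edge probabilities, and call a pair of vertices a *dyad*.

For a dyadic interval $I$, let $g_I$ equal $+1$ on its left half $I^+$, $-1$ on its right half $I^-$, and $0$ elsewhere. An *atom* $\lambda=(I,J)$ is a pair of dyadic intervals $I\le J$ of the same width $h$. It is *off-diagonal* if $I\ne J$. Let $\Psi_\lambda$ be $g_I\otimes g_J+g_J\otimes g_I$ normalized in $L^2$. The coefficient of $\lambda$ is $\theta_\lambda=\langle f,\Psi_\lambda\rangle$, and its *amplitude* is $a=\theta_\lambda/h$.

### Previous results

The best result I know for this model is Theorem 4.3 of Papamichalis and Ruane [PR]. It assumes that the positions form an exactly known regular grid, and that $f$ is a coarse block background plus at most one off-diagonal atom. With cells of width $\delta$, its conditions include
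$$\text{(C1)}\quad n^2\rho\delta^2\ge\log^{7+\gamma}n,\qquad\qquad \text{(C2)}\quad \frac{h_{\max}\log^{3/2}n}{n\sqrt\rho\,\delta^2}\to0 .$$
It proves asymptotic simultaneous coverage. For a dictionary of $m$ atoms with $\log m\gg\log\log n$, it also places the detection and localization boundary at $a^2n^2\rho h^2\asymp\log m$, with unspecified constants. Configurations with several atoms are left open.

When ranks are reported with error at most $nr$, [PR, Proposition 4.5] shows that localization is impossible for $r\ge h$. Their positive result needs $r/h\to0$ and further assumed rates. They call matching bounds for exact atom recovery when $0<r<h$ their principal open problem.

Sharp constants are known in related problems. For scans over exactly known positions, see [DS, ADH, W]; the constant $8$ below at $r=0$ is the one that literature suggests. For submatrices in completely unknown positions, see [BI, GM]. These works do not treat bounded rank errors.

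### What is new

1. **Finite-sample inference (Theorem 1).** Coverage and strong familywise error control hold for every $n$, every design and any number of atoms, diagonal or not. Conditions (C1) and (C2) are replaced by $n^2\rho\delta^2\ge C\log n$, which is needed only to bound the length. At bounded mean degree, the finest usable cell improves from about $n^{-1/4}$ to $\sqrt{(\log n)/n}$.

2. **Necessity (Theorem 2).** The logarithmic cell condition is optimal up to a constant when $\delta$ is polynomially small.

3. **The boundary under rank error (Theorem 3).** Let $p$ be the local background edge probability. The boundary at each width is as follows.

| $t=r/h$ | Boundary for detection and exact localization |
|---|---|
| $0\le t\le\frac14$ | $a^2n^2ph^2(1-3t)^2=8\log(1/h)$, sharp |
| $\frac14\le t<\frac12$ | $a^2n^2ph^2(1-2t)^4=8\log(1/h)$, sharp |
| $\frac12\le t<1$ | $a^4n^2ph^2\asymp\log(1/h)$, with the critical $a$ determined within a factor $\sqrt2$ |
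| $t\ge1$ | detection as in the previous row; localization impossible [PR] |

The lower bounds in the last two rows assume $\rho\log(1/h)\to0$. Under this sparsity condition, the table answers the open problem of [PR] for off-diagonal atoms at every fixed ratio $r/h$. The procedures used here differ from theirs.

## 2. Results

### 2.1 Simultaneous intervals

Let $n\ge3$. The positions and the set of observed dyads are arbitrary and fixed. Let $\delta=2^{-K}$ with $K\ge1$. A *cell* is a set $q=(I\times J)\cup(J\times I)$, where $I,J$ are dyadic intervals of length $\delta$. We consider all atoms with $2\delta\le h\le1$.

Let $f_q$ be the Lebesgue average of $f$ on $q$, and put $c_{\lambda q}=\int_q\Psi_\lambda$. Then
$$\theta_\lambda=\sum_qc_{\lambda q}f_q,\qquad \|c_\lambda\|_1\le\sqrt2\,h,\qquad \delta^2\le\|c_\lambda\|_2^2\le2\delta^2 .$$
Let $\omega$ be a known bound on $|f-f_q|$ over each cell $q$. For a block background plus any combination of these atoms, $\omega=0$.

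Suppose cell $q$ contains $N_q$ observed dyads, of which $X_q$ are edges. With $\operatorname{Har}(k)=\sum_{i=1}^k1/i$, define
$$\hat\theta_\lambda=\sum_qc_{\lambda q}\{\operatorname{Har}(X_q)-\operatorname{Har}(N_q-X_q)\},$$
$$V_\lambda(\tau)=\sum_{q:\,c_{\lambda q}\ne0}c_{\lambda q}^2\left\{\frac1{X_q-\tau|c_{\lambda q}|}+\frac1{N_q-X_q-\tau|c_{\lambda q}|}\right\}.$$
Set $V_\lambda(\tau)=\infty$ if some denominator is not positive. For $\alpha\in(0,1)$ and $\ell=\lceil\log n\rceil$, put
$$x_\lambda=\log\frac{2K(2\ell^2+1)}{\alpha h^2},\qquad T_\lambda=\left\{\frac{e^{k/\ell}}{\|c_\lambda\|_2}:k=0,\dots,2\ell^2\right\},$$
$$d_\lambda=\min_{\tau\in T_\lambda}\left\{\frac{x_\lambda}\tau+\frac\tau2V_\lambda(\tau)\right\}.$$

Finally, let $v_q=EX_q\,(N_q-EX_q)/N_q$ and $s_\lambda^2=\sum_qc_{\lambda q}^2/v_q$. When $\omega=0$, $s_\lambda^2$ is the Cramér–Rao variance for $\theta_\lambda$. Let $\bar x$ be the value of $x_\lambda$ with $h$ replaced by $\delta$.

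**Theorem 1.**

(a) *With probability at least $1-\alpha$, every atom satisfies $|\hat\theta_\lambda-\theta_\lambda|\le d_\lambda+\sqrt2h\omega$.*

(b) *Suppose $0<\epsilon\le1/4$ and $\min_qv_q\ge3\bar x/\epsilon^2$. There is an event $G$ of probability at least $1-\ell^{-2}$ on which every atom satisfies*
$$d_\lambda\le(1+2\epsilon+1/\ell)\,s_\lambda\sqrt{2x_\lambda}.$$

(c) *Under the same condition, for each $\lambda$ and $0<y\le x_\lambda$,*
$$P\big(G\cap\{|\hat\theta_\lambda-\theta_\lambda|>2s_\lambda\sqrt y+\sqrt2h\omega\}\big)\le2e^{-y}.$$

To compare with [PR], take the grid $U_i=(i-\frac12)/n$, with $n$ a power of two and $n\delta\ge2$. Suppose $\omega=0$, $\rho\to0$ and $|f-\operatorname{logit}\rho|\le B$. Then $v_q\asymp n^2\rho\delta^2$ and $s_\lambda^2\asymp1/(n^2\rho)$.

Take $\alpha=1/\ell$ and assume $n^2\rho\delta^2\ge C_B\log n$. By (a) and (b), with probability tending to one no zero coefficient is rejected, and every atom with
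$$a^2n^2\rho h^2\ge C_B'\{\log(1/h)+\log\log n\}$$
is found with its correct sign. This extends the recovery guarantee of [PR] to any number of atoms.

For a single off-diagonal atom with $a\to0$ on a background $p$, we have $s_\lambda^2\sim2/(n^2p)$. Suppose also that $n^2\rho\delta^2\gg\log n$ and $\log(1/h)\gg\log\log n$. Then (b), and (c) with $y=\sqrt{x_\lambda}$, show that these intervals attain the sharp constant $8$ of the table.

**Theorem 2.** *Use the grid design with $\rho\to0$ and $\delta\to0$. Fix $B>0$, $\alpha<1/2$, $\eta\in(0,1)$ and an off-diagonal atom $\lambda$. Let $\mathcal F$ be the class of cellwise constant $f$ with $|f-\operatorname{logit}\rho|\le B$. There is $c=c(B,\eta)>0$ with the following property. If $n^2\rho\delta^2\le c\log(1/\delta)$, then for large $n$ every interval for $\theta_\lambda$ with coverage at least $1-\alpha$ over $\mathcal F$ has worst-case expected length at least $\delta^\eta$.*

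For comparison, when $n^2\rho\delta^2=C_B\log n$, the intervals of Theorem 1 have length $O(\delta)$ with probability tending to one.

### 2.2 The boundary under rank error

Let $n$ be a power of two. Label the vertices by their *reported* ranks, and let $\pi_i$ be the true rank of vertex $i$. The permutation $\pi$ is unknown and satisfies
$$\max_i|\pi_i-i|\le R$$
for a known integer $R\ge0$. The exact grid is the case $R=0$. The reporting kernels of [PR] reduce to this model, with $R=\lfloor nr\rfloor$, by conditioning on the reported ranks.

Dyadic intervals are now sets of ranks, and an atom of width $h$ has intervals of size $H=nh$. Fix $J_0\ge0$ and $B>0$, and let $\rho\to0$. The *coarse intervals* are the dyadic intervals of size $n2^{-J_0}$. The unknown background $F$ is symmetric, is constant on products of coarse intervals, and satisfies $|F-\operatorname{logit}\rho|\le B$.

With an off-diagonal atom $(I,J)$ of amplitude $a$, the model is
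$$\operatorname{logit}p_{ij}=F(\pi_i,\pi_j)+b\{g_I(\pi_i)g_J(\pi_j)+g_J(\pi_i)g_I(\pi_j)\},\qquad b=\frac a{\sqrt2},\quad |b|\le B. \tag{1}$$
The null hypothesis is $a=0$. The width is unknown and belongs to a set $\mathcal H_n$ of dyadic widths, each at least $2/n$, with $\max\mathcal H_n\to0$.

An atom is *admissible* if, for each of its two intervals, all ranks within distance $2R$ of that interval lie in a single coarse interval. Every off-diagonal atom is admissible when $R=0$, and also when the background is constant ($J_0=0$). These are the settings of Theorem 4.3 and Proposition 4.5 of [PR], respectively. Write $p$ for the value of $\sigma(F)$ on $I\times J$.

Consider a sequence $h\in\mathcal H_n$, put $L=\log(1/h)$, and assume
$$\rho H^2/L\to\infty,\qquad H/L\to\infty,\qquad R/H\to t\in[0,\infty). \tag{2}$$
The first two conditions follow from (C1). Define
$$\mathcal E(t)=\begin{cases}1-3t,&0\le t\le1/4,\\(1-2t)^2,&1/4\le t\le1/2.\end{cases}$$

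For the lower bounds, fix any background $F$, any pair of coarse intervals (with background probability $p$), and the amplitude $a$. All of these may be known to the statistician. Let $\lambda$ range over the admissible atoms of width $h$ in that pair, and $\pi$ over all allowed permutations. Call the problem *impossible* if both of the following hold:

- Every test has type I error plus worst-case type II error at least $1-o(1)$.
- Every estimator satisfies $\inf_{\lambda,\pi}P(\hat\lambda=\lambda)\to0$.

**Theorem 3.** *Fix $\varepsilon\in(0,1)$ and assume (2). There is an explicit scan, depending only on $A,R,J_0,\mathcal H_n$ and $\varepsilon$, whose type I error tends to zero and for which the following hold. All guarantees for the scan are uniform over backgrounds, permutations, admissible atoms and the stated amplitudes.*

(i) *Let $t<1/2$. If*
$$a^2n^2ph^2\,\mathcal E(t)^2\ge(8+\varepsilon)L,$$
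*then with probability tending to one the scan rejects and returns the true atom and its sign. If the left side is at most $(8-\varepsilon)L$, the problem is impossible.*

(ii) *Let $R\ge H/2$ for all $n$. If*
$$a^4n^2ph^2\ge(64+\varepsilon)(1+2t)^2L,$$
*then with probability tending to one the scan rejects and, when $t<1$, returns the true atom. If $\rho L\to0$ and*
$$a^4n^2ph^2\le(64-\varepsilon)(2t)^2L,$$
*the problem is impossible.*

The change at $t=1/2$ has a simple cause. From that radius on, a permutation can mix the two halves of an interval completely, which removes the first-order signal. A second-order excess of edges survives because $\sigma$ is convex in the sparse range.

## 3. Proof of Theorem 1

Harmonic-number corrections to logarithms of counts are familiar from entropy estimation [G]. We need an exact exponential inequality for them, which we then invert as in the theory of e-values [RW].

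For real $y\in[0,N]$, let
$$\binom Ny=\frac{\Gamma(N+1)}{\Gamma(y+1)\Gamma(N-y+1)},$$
and set $\binom Ny=0$ for all other $y$. Put $\varphi_N(y)=\log\binom Ny$.

**Lemma 4.** *If $X\sim\operatorname{Bin}(N,p)$ with $0<p<1$, then for every real $s$,*
$$E\exp\{\varphi_N(X+s)-\varphi_N(X)\}\le\exp\{-s\operatorname{logit}p\}.$$

*Proof.* The claim is equivalent to
$$\sum_{y\in\{s,s+1,\dots,s+N\}}\binom Nyp^y(1-p)^{N-y}\le1 .$$
For integer $s$ the left side is a sum of binomial probabilities. Otherwise only $y\in(0,N)$ contribute. Let $Q_y(p)$ be the distribution function of the $\operatorname{Beta}(y,N-y+1)$ law. Then
$$\binom Nyp^y(1-p)^{N-y}=Q_y(p)-Q_{y+1}(p),$$
because both sides vanish at $p=0$ and have the same derivative in $p$. The sum therefore telescopes to a difference of two probabilities. ∎

**Part (a).** With $\psi$ the digamma function, $0<\psi'(y+1)=\sum_{k\ge1}(y+k)^{-2}\le1/y$. Hence $\varphi_N$ is concave, and for integer $X$ and real $y\in(0,N)$,
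$$\varphi_N'(X)=-\operatorname{Har}(X)+\operatorname{Har}(N-X),\qquad -\varphi_N''(y)\le\frac1y+\frac1{N-y}. \tag{3}$$

For $s>0$, concavity makes $\varphi_N(x+s)-\varphi_N(x)$ nonincreasing in $x$. Also, $X_q$ stochastically dominates $\operatorname{Bin}(N_q,\sigma(f_q-\omega))$. For $s<0$ the difference is nondecreasing, and $X_q$ is dominated by $\operatorname{Bin}(N_q,\sigma(f_q+\omega))$. In both cases Lemma 4 gives
$$E\exp\{sf_q+\varphi_{N_q}(X_q+s)-\varphi_{N_q}(X_q)\}\le e^{|s|\omega}.$$

Fix $\tau>0$, take $s=\pm\tau c_{\lambda q}$, and multiply over the independent cells. By Taylor's theorem and (3),
$$\sum_q\{\varphi_{N_q}(X_q\pm\tau c_{\lambda q})-\varphi_{N_q}(X_q)\}\ge\mp\tau\hat\theta_\lambda-\frac{\tau^2}2V_\lambda(\tau).$$
This is trivial when $V_\lambda(\tau)=\infty$. Markov's inequality now gives, for all fixed $\tau,y>0$,
$$P\left(|\hat\theta_\lambda-\theta_\lambda|>\frac y\tau+\frac\tau2V_\lambda(\tau)+\sqrt2h\omega\right)\le2e^{-y}. \tag{4}$$
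There are $K$ widths, at most $h^{-2}$ atoms of width $h$, and $2\ell^2+1$ values of $\tau$ for each atom. A union bound with $y=x_\lambda$ proves (a).

**Parts (b) and (c).** Let $G=\{|X_q-EX_q|\le\epsilon v_q\text{ for all }q\}$. Since $\operatorname{Var}X_q\le v_q$, Bernstein's inequality gives
$$P(G^c)\le2\sum_qe^{-\epsilon^2v_q/3}\le2\delta^{-2}e^{-\bar x}\le\ell^{-2}.$$

Put $\tau_*=\sqrt{2x_\lambda}/s_\lambda$. Since $c_{\lambda q}^2\le s_\lambda^2v_q$, every $\tau\le\tau_*$ satisfies $\tau|c_{\lambda q}|\le\sqrt{2x_\lambda v_q}\le\epsilon v_q$. Moreover $1/v_q=1/EX_q+1/(N_q-EX_q)$, so $v_q$ is at most both $EX_q$ and $N_q-EX_q$. Thus, on $G$,
$$V_\lambda(\tau)\le\frac{s_\lambda^2}{1-2\epsilon}\le(1+4\epsilon)s_\lambda^2\qquad(0<\tau\le\tau_*). \tag{5}$$

The number $\tau_*\|c_\lambda\|_2$ lies between $\sqrt{2x_\lambda\min v_q}\ge1$ and $\sqrt{2x_\lambda\max v_q}\le n^2$. So $T_\lambda$ has a point in $[e^{-1/\ell}\tau_*,\tau_*]$. Using that point,
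$$d_\lambda\le\tfrac12\big(e^{1/\ell}+1+4\epsilon\big)s_\lambda\sqrt{2x_\lambda}.$$
Since $e^{1/\ell}\le1+2/\ell$, this proves (b). For (c), apply (4) and (5) with $\tau=\sqrt y/s_\lambda$. ∎

## 4. Proof of Theorem 2

We use priors with matching moments, as in [LNS, WY]. Fix $\kappa\in(0,1)$ with $\log(1+\kappa)<B$. For an integer $k\ge1$, put $d=\kappa\rho/k$.

Let $\nu_0$ put mass $2^{1-k}\binom kj$ at $\rho+jd$ for each even $j\in[0,k]$, and let $\nu_1$ do the same for odd $j$. Both are probability measures. For large $n$ they are supported on edge probabilities allowed by $\mathcal F$. For smooth $u$, the finite-difference formula gives
$$\int u\,d(\nu_0-\nu_1)=\pm2^{1-k}d^k\,Eu^{(k)}\big(\rho+d(\xi_1+\dots+\xi_k)\big), \tag{6}$$
where the $\xi_i$ are independent and uniform on $[0,1]$.

For $u=\operatorname{logit}$,
$$u^{(k)}(p)=(k-1)!\{(-1)^{k-1}p^{-k}+(1-p)^{-k}\}.$$
When $p\le2\rho\le1/3$, this has constant sign and absolute value at least $\frac12(k-1)!(2\rho)^{-k}$. Using $k!\ge(k/e)^k$ and $k\le2^k$, we get
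$$\left|\int\operatorname{logit}\,d(\nu_0-\nu_1)\right|\ge e^{-C_1k},\qquad C_1=\log(8e/\kappa). \tag{7}$$

Each cell in the support of $\lambda$ has $N=n^2\delta^2$ dyads. By the product rule, the $k$th derivative in $p$ of the law $\operatorname{Bernoulli}(p)^{\otimes N}$ has $\ell_1$ norm at most $(2N)^k$. By (6), the two mixture laws of the data in one cell are within total variation $(Nd)^k\le(n^2\rho\delta^2/k)^k$.

Choose
$$k=\left\lceil\frac{\eta\log(1/\delta)}{2C_1}\right\rceil,\qquad c=\frac\eta{2C_1}e^{-6C_1/\eta}.$$
The total variation for one cell is then at most $\delta^3$.

Define prior $i\in\{0,1\}$ by drawing cell probabilities independently from $\nu_i$ where $\Psi_\lambda>0$, and setting them to $\rho$ elsewhere. The two laws of the whole graph are within total variation $\delta$. By (7), the prior means of $\theta_\lambda$ differ by some $\Gamma\ge c'\delta^{\eta/2}$, where $c'>0$ does not depend on $n$. The prior standard deviations are $O(\delta)=o(\Gamma)$.

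Under prior $i$, a valid interval therefore comes within $\Gamma/4$ of the $i$th prior mean with probability at least $1-\alpha-o(1)$. Under prior $0$ it does so for both means with probability at least $1-2\alpha-o(1)$. Its expected length is thus at least $(1-2\alpha-o(1))\Gamma/2$, which exceeds $\delta^\eta$ for large $n$. ∎

## 5. Upper bounds in Theorem 3

All sets of ranks are intersected with $\{1,\dots,n\}$. Let $W(I)$ be the set of ranks within distance $R$ of $I$. The *window* $D_\mu$ of an atom $\mu=(I,J)$ is the set of dyads $\{i,j\}$ with $i\in W(I)$ and $j\in W(J)$. If $\mu$ is admissible, all dyads in its window have the same background probability $p_\mu$, whatever $\pi$ is.

Call a dyad *affected* if the second term of (1) is nonzero for it. In the window of the true atom,
$$p_{ij}=p+\beta_1z_{ij}+\beta_2z_{ij}^2,$$
where $z_{ij}\in\{0,\pm1\}$ is the expression in braces in (1). In the relevant range, both $\sigma'(x)$ and $\sigma''(x)$ equal $e^x(1+O(\rho))$. Hence, uniformly in $|b|\le B$,
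$$\beta_1=(1+O(\rho))\,p\sinh b,\qquad \beta_2=(1+O(\rho))\,p(\cosh b-1). \tag{8}$$
On an affected dyad, $p_{ij}-p$ has the sign of $bz_{ij}$, and its absolute value is at least
$$\gamma=(1-O(\rho))\,p(1-e^{-|b|}). \tag{9}$$

### 5.1 A counting lemma

**Lemma 5.** *Let $S=(x,y]$ be an interval of ranks with $|S|>R$. Every $i\in S-R$ has $\pi_i\le y$, and every $i\in S+R$ has $\pi_i>x$. Each of these two shifted intervals contains at least $|S|-R$ vertices with $\pi_i\in S$.*

*Proof.* The first statement is immediate. The $y-R$ vertices $i\le y-R$ all have $\pi_i\le y$, and at most $x$ of them have $\pi_i\le x$. The others have $\pi_i\in S$, and hence $i>x-R$. The case of $S+R$ is symmetric. ∎

### 5.2 The scan

Fix $\eta>0$, sufficiently small in terms of $\varepsilon$.

**Background estimate.** For each pair of coarse intervals, choose three rectangles of dyads inside it. Their six sides are to have length at least $cn$, and distance at least $cn$ from one another and from the coarse endpoints, where $c=c(J_0)>0$. Let $\hat p$ be the median of the three edge densities.

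Since $H+R=o(n)$, for large $n$ at most one rectangle contains affected dyads. The others have constant edge probability equal to the background. Therefore
$$\max_\mu|\hat p_\mu-p_\mu|=O_P(\sqrt\rho/n). \tag{10}$$

**Significance.** An array $c=(c_e)$ supported in $D_\mu$, with $|c_e|\le4$, is *significant at level $x$* if
$$\Big|\sum_ec_e(A_e-\hat p_\mu)\Big|>(1+\eta)\big\{\|c\|_2\sqrt{2\hat p_\mu x}+3x\big\}.$$

Each admissible atom $\mu=(I,J)$ receives one *main* array. If its size $H_\mu$ exceeds $R$, it also receives two *witness* arrays. The levels depend on $L_\mu=\log(1/h_\mu)$, following the scale-dependent calibration of [DS, W]. Below, $u\otimes v$ gives the dyad $i<j$ the weight $u(i)v(j)$. In every use, the support of $u$ lies to the left of the support of $v$.

*Case $H_\mu>2R$.* For $S=(x,y]$, put $S^\circ=(x+R,y-R]$, which may be empty. Define
$$w_I^+=\mathbf 1_{I^+-R}+\mathbf 1_{(I^+)^\circ},\qquad w_I^-=\mathbf 1_{I^-+R}+\mathbf 1_{(I^-)^\circ}.$$

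- If $I$ and $J$ are not adjacent, the main array is $(w_I^+-w_I^-)\otimes(w_J^+-w_J^-)$, at level $(2+\eta)L_\mu$.
- If they are adjacent, it is $w_I^+\otimes w_J^++w_I^-\otimes w_J^-$, at level $(1+\eta/2)L_\mu$.
- The witnesses are $w_I^+\otimes w_J^+$ and $w_I^-\otimes w_J^-$.

*Case $H_\mu\le2R$.*

- The main array is $\mathbf 1_{D_\mu}$, at level $(2+\eta)L_\mu$.
- If $H_\mu>R$, the witnesses are $\mathbf 1_{I-R}\otimes\mathbf 1_{W(J)}$ and $\mathbf 1_{W(I)}\otimes\mathbf 1_{J+R}$.

All witnesses are tested at level $\sqrt{L_\mu}$.

**Output.** The scan rejects if some main array is significant. An atom with $H_\mu>R$ is *certified* if all three of its arrays are significant. The scan returns a widest certified atom, preferring one whose two intervals are farthest apart. It reports the sign of that atom's main statistic.

### 5.3 Arrays with no affected dyad

Every window has $o(n^2)$ dyads. By (10) and Cauchy–Schwarz, replacing $\hat p_\mu$ by $p_\mu$ changes each statistic by $o_P(1)\|c\|_2\sqrt\rho$, uniformly over all arrays. Also $\hat p_\mu/p_\mu\to1$ in probability, and all levels tend to infinity uniformly.

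So, outside one event of vanishing probability, significance implies
$$\Big|\sum_ec_e(A_e-p_\mu)\Big|>\|c\|_2\sqrt{2p_\mu x}+3x.$$
If the support of $c$ contains no affected dyad, Bernstein's inequality bounds the probability of this by $2e^{-x}$.

At width $h'$ there are at most $h'^{-2}$ atoms, of which at most $h'^{-1}$ have adjacent intervals. The bounds for all main arrays therefore sum to $O(\sum_{h'\in\mathcal H_n}h'^{\eta/2})=o(1)$. This proves the claim about type I error.

Now suppose the true atom has $H>R$. At each width $h'\ge h$, only $O(1)$ atoms have an affected dyad in their window. The bounds for their witnesses sum to
$$O\Big(\sum_{h'\in\mathcal H_n}e^{-\sqrt{\log(1/h')}}\Big)=o(1),$$
since the widths are dyadic and tend to zero. All other atoms of these widths fail their main test with probability tending to one. We conclude:

> **(W)** With probability tending to one, every certified atom at least as wide as the true atom has an affected dyad in the support of each of its witnesses.

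### 5.4 Arrays of the true atom

Each statistic centred at $p$ has variance $O(\rho\|c\|_2^2)$. By Chebyshev's inequality, an array is significant with probability tending to one if, for some $\nu\ge\|c\|_2$,
$$\Big|\sum_ec_e(p_e-p)\Big|\ge(1+2\eta)\{\nu\sqrt{2px}+3x\}. \tag{11}$$
We always take $\nu\asymp H$ and $x=O(L)$. By (2), the term $3x$ is then negligible.

**Case (i).** Consider a *quadrant* $w_I^s\otimes w_J^{s'}$ used by the scan, where $s,s'\in\{+,-\}$. We claim that every affected dyad $i<j$ in its support has $\pi_i\in I^s$ and $\pi_j\in J^{s'}$.

- If $I$ and $J$ are not adjacent, then $\pi_i$ is within $2R<H$ of $I$, so $\pi_i\notin J$.
- If they are adjacent and $s=s'=+$, Lemma 5 gives $\pi_i\le\max I^+$, so again $\pi_i\notin J$.
- If they are adjacent and $s=s'=-$, it gives $\pi_j>\max J^+$, so $\pi_j\notin I$.

In each case $\pi_i\in I$ and $\pi_j\in J$. Lemma 5 then identifies the halves, which proves the claim. Thus all contributions to the mean of each array have the sign of $b$.

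Every $i\in(I^s)^\circ$ has $\pi_i\in I^s$. Together with Lemma 5, this gives
$$\sum_{i:\,\pi_i\in I^s}w_I^s(i)\ge m_1:=\Big(\frac H2-R\Big)+\Big(\frac H2-2R\Big)_+,$$
$$\|w_I^s\|_2^2\le m_2:=\frac H2+3\Big(\frac H2-2R\Big)_+ .$$
Checking $4R\le H$ and $4R>H$ separately shows that
$$m_1^2/m_2=\tfrac12H\,\mathcal E(R/H).$$

The quadrants have disjoint supports. An array made of $k$ quadrants therefore has mean at least $k\gamma m_1^2$ in absolute value, and norm at most $\nu=\sqrt k\,m_2$. The main array has $k\in\{2,4\}$ and level $x=\frac k4(2+\eta)L$. For both values of $k$,
$$\frac{k\gamma m_1^2}{\nu\sqrt{2px}}=\frac{\gamma H\mathcal E(R/H)}{\sqrt{2(2+\eta)pL}}. \tag{12}$$

Define $b_*>0$ by $2b_*^2pH^2\mathcal E(t)^2=(8+\varepsilon)L$. Then $|b|\ge b_*$, and $b_*\to0$ by (2). So (9) gives $\gamma\ge(1-o(1))pb_*$. The ratio (12) is therefore at least
$$\sqrt{(8+\varepsilon)/(8+4\eta)}-o(1),$$
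and (11) holds for small $\eta$. The main statistic is significant and has the sign of $b$, with probability tending to one.

Each witness has $k=1$ and level $\sqrt L$, so its ratio tends to infinity. Hence the true atom is certified with probability tending to one.

**Case (ii).** The true window contains all $H^2$ affected dyads, half of each sign. The main statistic therefore has mean $\beta_2H^2\ge(1-o(1))pa^2H^2/4$. With $\nu=H+2R$,
$$\frac{(\beta_2H^2)^2}{2p\nu^2(2+\eta)L}\ge(1-o(1))\frac{a^4pH^2}{(64+32\eta)(1+2t)^2L}.$$
So (11) holds for small $\eta$, and the scan rejects.

Suppose also that $t<1$. No vertex of $I-R$ has true rank in $J$, and at least $H-R$ of them have true rank in $I$. Every vertex with true rank in $J$ lies in $W(J)$. The $\beta_1$ terms in the first witness therefore cancel row by row, and its mean is at least $\beta_2H(H-R)$. The second witness is symmetric.

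Both means are at least a fixed fraction of the main mean, while their level is only $\sqrt L$. The true atom is therefore certified with probability tending to one.

### 5.5 No other atom is preferred

Let $(I_*,J_*)$ be the true atom. In an affected dyad, the smaller true rank lies in $I_*$ and the larger lies in $J_*$. Work on the event in (W), and let $\mu=(I,J)$ be certified with $H_\mu\ge H$.

*Suppose $H_\mu>2R$.* By Lemma 5, an affected dyad in the first witness has smaller true rank at most $\max I^+$. An affected dyad in the second witness has both true ranks greater than $\max I^+$. Thus $I_*$ has points on both sides of the midpoint of $I$. A dyadic interval with this property that is no longer than $I$ must equal $I$. The same argument with the larger true ranks gives $J_*=J$.

*Suppose $H_\mu\le2R$.* Since $H>R$ and sizes are dyadic, $H_\mu=H$. An affected dyad in the first witness has a true rank at most $\max I$, so $I_*\le I$. The second witness likewise gives $J_*\ge J$. Hence either $\mu$ is the true atom or its intervals are strictly closer together.

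In both cases the scan returns the true atom. ∎

## 6. Lower bounds in Theorem 3

We build a random permutation that makes the mean signal as small as possible, and show that its fluctuations carry negligible information. We finish with a truncated second moment, as in [BI].

By (2), the hypotheses of the lower bounds give $b\to0$. They also give
$$\rho b^2=O(L/H^2)\ \text{ in case (i)},\qquad \rho b^4=O(L/H^2)\ \text{ in case (ii)}. \tag{13}$$

Choose a dyadic rational $u$ close to $t$ such that $uH\le R$ for large $n$. Take $u=0$ if $t=0$, and $u\ge1/2$ in case (ii). The number $u$ stays fixed as $n\to\infty$.

### 6.1 The random permutation

Rescale $I$ to $[-\frac12,\frac12]$. Below, $S\to S'$ means that Lebesgue measure on $S$ is moved onto $S'$ by the increasing affine map. The listed moves act on the left half-line, and their mirror images act on the right. Intervals of length zero are omitted.

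For $0\le u\le\frac14$, leave $[-\frac12+u,-u]$ fixed and use
$$[-\tfrac12-u,-\tfrac12]\to[-\tfrac12-u,-\tfrac12+u],\qquad [-\tfrac12,-\tfrac12+u]\to[-\tfrac12-u,-\tfrac12+u],\qquad [-u,0]\to[-u,u].$$

For $\frac14<u<\frac12$, use
$$[-\tfrac12-u,-\tfrac12]\to[-\tfrac12-u,-u],\qquad [-\tfrac12,-u]\to[-\tfrac12-u,-u],\qquad [-u,0]\to[-u,u].$$

For $u\ge\frac12$, use
$$[-u,-\tfrac12]\to[-u,0],\qquad [-\tfrac12,0]\to[-u,u].$$

Let $\Omega=[-\frac12-u,\frac12+u]$ in the first two cases and $\Omega=[-u,u]$ in the third. In each case the image densities sum to one on $\Omega$. Checking endpoints shows that no point moves by more than $u$.

Let $\bar g$ be the image density of $g_I$. It is an odd function, described on the left half-line as follows.

- In the first case, $\bar g=\frac12$ on a length $2u$, $\bar g=1$ on a length $\frac12-2u$, and $\bar g=0$ elsewhere. So $\int\bar g^2=1-3u=\mathcal E(u)$.
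- In the second case, $\bar g=1-2u$ on a length $\frac12$, and $\bar g=0$ elsewhere. So $\int\bar g^2=(1-2u)^2=\mathcal E(u)$.
- In the third case, $\bar g=0$. The image density of $g_I^2$ is $1/(2u)$ on $\Omega$, so its squared $L^2$ norm is $1/(2u)$.

Fix a power of two $Q\ge2$ such that $Qu$ is an integer, and cut $\Omega$ into bins of length $1/Q$. Let $T_{kl}$ be $Q$ times the mass moved from bin $l$ to bin $k$. The matrix $T$ is doubly stochastic, and $T_{kl}=0$ when $|k-l|>Qu$. By the Birkhoff–von Neumann theorem, there is a random permutation $\varpi$ of the bins with $P(\varpi(k)=l)=T_{kl}$.

Return to ranks. The set $\Omega$ becomes an interval $\Omega_I\supseteq I$, and each bin has $N=H/Q$ ranks. Take independent copies $\varpi_1,\dots,\varpi_N$. Let $\pi$ send the $o$th rank of bin $k$ to the $o$th rank of bin $\varpi_o(k)$. This permutes $\Omega_I$ and has displacement at most $uH\le R$.

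Put $z_i=g_I(\pi_i)$. Then $Ez_i$ and $Ez_i^2$ are bin averages of the image densities above. By Jensen's inequality,
$$\begin{aligned}&\text{case (i):}&&\sum_i(Ez_i)^2\le H\mathcal E(u),&&\sum_i(Ez_i^2)^2\le H;\\&\text{case (ii):}&&Ez_i=0\ \text{ for all }i,&&\sum_i(Ez_i^2)^2\le H/(2u).\end{aligned} \tag{14}$$

### 6.2 The mixtures

Keep every $(\lceil2t\rceil+2)$th interval of size $H$. From these, form the admissible atoms in the given pair of coarse intervals. This gives $M\ge ch^{-2}$ atoms. The enlarged intervals $\Omega_I$ of distinct retained intervals are disjoint, so the dyad sets $\Omega_I\times\Omega_J$ of distinct atoms are disjoint.

For such an atom $\lambda$, permute $\Omega_I$ and $\Omega_J$ independently as above and fix all other ranks. By admissibility, the background is unchanged. Writing $z_j=g_J(\pi_j)$ for $j\in\Omega_J$, the edge probabilities on $\Omega_I\times\Omega_J$ are
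$$p_{ij}^\pi=p+\beta_1z_iz_j+\beta_2z_i^2z_j^2.$$

We compare three laws:

- $P_0$, the null law with $\pi$ equal to the identity;
- $P_\lambda$, the mixture over $\pi$;
- $\bar P_\lambda$, the law with independent edges and probabilities $\bar p_{ij}=Ep^\pi_{ij}$.

All bounds below are uniform in $\lambda$.

**Lemma 6.** *$\chi:=E_{\bar P_\lambda}(dP_\lambda/d\bar P_\lambda)^2=e^{o(L)}$.*

*Proof.* Let $\pi'$ be an independent copy of $\pi$. Put $\Delta_{ij}=p_{ij}^\pi-\bar p_{ij}$, and define $\Delta'_{ij}$ in the same way from $\pi'$. Then
$$\chi=E\prod_{ij}\left(1+\frac{\Delta_{ij}\Delta'_{ij}}{\bar p_{ij}(1-\bar p_{ij})}\right)\le Ee^S,\qquad S=\sum_{ij}\frac{\Delta_{ij}\Delta'_{ij}}{\bar p_{ij}(1-\bar p_{ij})}.$$

Let $Y_o$ be the pair of bin permutations used by $\pi$ and $\pi'$ at offset $o$ in $\Omega_I$. Define $Z_o$ likewise for $\Omega_J$. These $2N$ variables are i.i.d. and take at most $K_0$ values, where $K_0$ does not depend on $n$. Since $\bar p_{ij}$ depends only on the bins of $i$ and $j$,
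$$S=\sum_{o,o'=1}^N\phi(Y_o,Z_{o'}),\qquad E\phi=0,\qquad |\phi|\le C\rho b^2 .$$

Use the Hoeffding decomposition
$$\phi(y,z)=\phi_1(y)+\phi_2(z)+\phi_3(y,z),\qquad \phi_1(y)=E\phi(y,Z_1),\quad \phi_2(z)=E\phi(Y_1,z).$$
Write $S=S_{\rm lin}+S_{\rm deg}$, where $S_{\rm deg}$ is the sum of the $\phi_3$ terms.

*Linear part.* We claim that $|\phi_1|,|\phi_2|\le CL/H^2$. In case (i) this follows from (13). In case (ii), $Ez_j=0$, so the conditional mean of $\Delta_{ij}$ given the permutation of $\Omega_I$ is
$$\beta_2(z_i^2-Ez_i^2)\,Ez_j^2=O(\rho b^2).$$
Given both permutations of $\Omega_I$, the variables $\Delta_{ij}$ and $\Delta_{ij}'$ are independent. Thus $|\phi_1|\le C\rho b^4$, and the same holds for $\phi_2$. The claim again follows from (13).

Now $S_{\rm lin}$ is a sum of $2N$ independent centred terms, each bounded by $CNL/H^2$. Hoeffding's lemma and (2) give
$$Ee^{2S_{\rm lin}}\le\exp\{CN^3L^2/H^4\}\le\exp\{CL^2/H\}=e^{o(L)}.$$

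*Degenerate part.* Let $\zeta=\max|\phi_3|=O(\rho b^2)$. By (13), $N\zeta$ is $O(L/H)$ in case (i) and $O(\sqrt{\rho L})$ in case (ii). In both cases $N\zeta\to0$.

Put $G(y)=\sum_{o'}\phi_3(y,Z_{o'})$. Given $Z$, the variables $G(Y_o)$ are independent and centred, so
$$E[e^{2S_{\rm deg}}\mid Z]\le\exp\{2N\max_yG(y)^2\}\le\sum_ye^{2NG(y)^2}.$$
For fixed $y$, Hoeffding's lemma gives $Ee^{sG(y)}\le e^{s^2N\zeta^2/2}$. With $\xi$ an independent standard normal variable,
$$Ee^{2NG(y)^2}=Ee^{2\sqrt N\xi G(y)}\le Ee^{2N^2\zeta^2\xi^2}=(1-4N^2\zeta^2)^{-1/2}\le2$$
for large $n$. Hence $Ee^{2S_{\rm deg}}\le2K_0$. Since $L\to\infty$, Cauchy–Schwarz completes the proof. ∎

**Lemma 7.** *Let $\Lambda_\lambda=dP_\lambda/dP_0$. If $u$ is close enough to $t$, there is $\varepsilon'>0$ such that $P_\lambda(\Lambda_\lambda>e^{(2-\varepsilon')L})\to0$.*

*Proof.* Put
$$\mathcal I=\sum_{i\in\Omega_I,\,j\in\Omega_J}\frac{(\bar p_{ij}-p)^2}{p(1-p)}.$$
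We have $\bar p_{ij}-p=\beta_1Ez_iEz_j+\beta_2Ez_i^2Ez_j^2$. By (8), (14) and $b\to0$,
$$\mathcal I\le(1+o(1))\times\begin{cases}\tfrac12a^2pH^2\mathcal E(u)^2&\text{in case (i)},\\[2pt] a^4pH^2/\{16(2u)^2\}&\text{in case (ii)}.\end{cases}$$
For $u$ close to $t$, the hypotheses of Theorem 3 give $\mathcal I\le(4-8\varepsilon')L$ for some $\varepsilon'>0$ and all large $n$.

Since $\max|\bar p_{ij}/p-1|\to0$, the variable $\log(d\bar P_\lambda/dP_0)$ is, under $\bar P_\lambda$, a sum of independent terms that are uniformly $o(1)$. Its mean is $(1+o(1))\mathcal I/2\le(2-3\varepsilon')L$, and its variance is $O(L)$. By Bernstein's inequality, the event
$$\mathcal A=\{\log(d\bar P_\lambda/dP_0)>(2-2\varepsilon')L\}$$
satisfies $\bar P_\lambda(\mathcal A)\le e^{-cL}$ for some $c>0$.

Cauchy–Schwarz, Markov's inequality and Lemma 6 now give
$$P_\lambda(\mathcal A)\le(\chi e^{-cL})^{1/2}\to0,\qquad P_\lambda\big(dP_\lambda/d\bar P_\lambda>e^{\varepsilon'L}\big)\le\chi e^{-\varepsilon'L}\to0 .$$
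Outside these two events, $\Lambda_\lambda\le e^{(2-\varepsilon')L}$. ∎

### 6.3 Conclusion

Put $\Gamma=e^{(2-\varepsilon')L}$. Since $M\ge ce^{2L}$, we have $\Gamma/M\to0$.

The variables $\Lambda_\lambda$ depend on disjoint sets of dyads, so they are independent under $P_0$. Their truncations $\Lambda_\lambda\mathbf 1\{\Lambda_\lambda\le\Gamma\}$ have second moments at most $\Gamma$. Therefore
$$E_0\left|\frac1M\sum_\lambda\Lambda_\lambda-1\right|\le2\max_\lambda P_\lambda(\Lambda_\lambda>\Gamma)+\sqrt{\Gamma/M}\to0 .$$
The uniform mixture of the $P_\lambda$ is thus within total variation $o(1)$ of $P_0$. This proves the testing bound.

For any estimator $\hat\lambda$,
$$\frac1M\sum_\lambda P_\lambda(\hat\lambda=\lambda)\le\max_\lambda P_\lambda(\Lambda_\lambda>\Gamma)+\frac\Gamma M\sum_\lambda P_0(\hat\lambda=\lambda)\to0 .$$
The worst-case success probability is at most this average. This completes the proof of Theorem 3. ∎

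## 7. What remains open

For $t\ge1/2$, the two constants for $a^4$ differ by the factor $(1+\frac1{2t})^2\le4$, and I have not found the exact constant. The lower bound there assumes $\rho\log(1/h)\to0$, which holds whenever the mean degree is $o(n/\log n)$.

Theorem 3 does not treat $r/h$ tending to $1/2$ from below, or localization when $r/h$ tends to $1$ from below. Like the main theorem of [PR], it concerns a single off-diagonal atom. When there are both rank errors and jumps in the background, it excludes atoms within $2R$ ranks of a boundary between coarse intervals.

## References

- [ADH] E. Arias-Castro, D. Donoho and X. Huo. Near-optimal detection of geometric objects by fast multiscale methods. *IEEE Trans. Inform. Theory* 51 (2005).
- [BI] C. Butucea and Yu. Ingster. Detection of a sparse submatrix of a high-dimensional noisy matrix. *Bernoulli* 19 (2013).
- [DS] L. Dümbgen and V. Spokoiny. Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29 (2001).
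- [G] P. Grassberger. Finite sample corrections to entropy and dimension estimates. *Phys. Lett. A* 128 (1988).
- [GM] S. Goswami and R. Mukherjee. Sharp minimax risks and phase transitions in sparse submatrix detection. arXiv:2605.31583 (2026).
- [LNS] O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113 (1999).
- [PR] M. Papamichalis and R. Ruane. Multiscale localized inference for networks with a measured vertex coordinate. arXiv:2512.18592.
- [RW] A. Ramdas and R. Wang. Hypothesis testing with e-values. arXiv:2410.23614.
- [W] G. Walther. Optimal and fast detection of spatial clusters with scan statistics. *Ann. Statist.* 38 (2010).
- [WY] Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inform. Theory* 62 (2016).
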